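\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\uapp}{u_{\mathrm{app}}}
\newcommand{\urem}{u_{\mathrm{rem}}}
\newcommand{\nutd}{\nu_{td}}

\title{A short proof of Taylor dispersion via moments and hypocoercivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A solute with small molecular diffusivity $\nu$, carried along a pipe by a shear flow, eventually spreads with a diffusivity of order $1/\nu$. Beck, Chaudhary, and Wayne proved this by writing the solution as an approximate solution of order $N$, whose coefficients are attracted to a finite-dimensional center manifold, plus a rapidly decaying remainder. We give a short proof of their theorem. The center manifold comes from a triangular system of moment equations that does not involve $\nu$. The remainder is bounded by carrying the approximation six terms further and applying Duhamel's formula once, with a single energy estimate valid for all wavenumbers. No spectral decomposition of the advection-diffusion operator is needed, and the decay exponent of the remainder improves from $\frac N6+\frac1{12}$ to $\frac34+\frac12\lfloor N/3\rfloor$.
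\end{abstract}

\section{Introduction}

Dye released into a pipe flow is stretched by the shear while molecular diffusion moves it across the streamlines. Taylor \cite{Taylor} found that the combined effect, at large times, is diffusion along the pipe with a coefficient inversely proportional to the molecular one. Aris \cite{Aris}, Chatwin \cite{Chatwin}, and Mercer and Roberts \cite{MR} developed this observation into systematic expansions. Beck, Chaudhary, and Wayne \cite{BCW} proved a theorem that justifies such an expansion with constants independent of the molecular diffusivity. The purpose of this paper is to reach their theorem by a more direct route. The two proofs, and other related work, are compared at the end of this section.

Let the cross section $\Omega\subset\R^2$ be a bounded, connected domain with smooth boundary. We normalize the measure on $\Omega$ to have total mass one, and write
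\[
\av f=\int_\Omega f,\qquad Qf=f-\av f,\qquad \|f\|=\|f\|_{L^2(\Omega)},\qquad L^2_0=QL^2(\Omega).
\]
Let $\Delta$ be the Neumann Laplacian on $\Omega$, and let $\mu>0$ be the first nonzero eigenvalue of $-\Delta$. In a frame moving with the mean flow, the concentration obeys
\begin{equation}\label{E:orig}
u_t=\nu(\partial_x^2+\Delta)u-v(y)u_x,\qquad x\in\R,\quad y\in\Omega,
\end{equation}
where $0<\nu\le1$ and the velocity $v\in L^\infty(\Omega)$ is real, has mean zero, and is not identically zero. This includes the profiles $v=A\chi\in H^2(\Omega)$ of \cite{BCW}. In the variables $X=\nu x$ and $T=\nu t$ the equation reads
\begin{equation}\label{E:scaled}
\mathcal Pu:=u_T-\nu^2u_{XX}-\Delta u+vu_X=0.
\end{equation}
The Taylor diffusion coefficient $\nutd$ is defined through the solution $\theta\in L_0^2$ of a cell problem:
\begin{equation}\label{E:cell}
-\Delta\theta=v,\qquad D=\av{v\theta}=\|\nabla\theta\|^2>0,\qquad \nutd=\nu^2+D.
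\end{equation}
The constant $D$ is denoted by $A^2\|\chi\|_\mu^2$ in \cite{BCW}. The expected limiting profile is
\[
G(X,T)=\frac{1}{\sqrt{4\pi\nutd(1+T)}}\,e^{-\frac{X^2}{4\nutd(1+T)}}.
\]

We look for an approximate solution of the form $\sum_k m_k(y,T)\partial_X^kG$. Since $G_T=(\nu^2+D)G_{XX}$,
\begin{equation}\label{E:oneterm}
\mathcal P(m_k\partial_X^kG)=(m_k'-\Delta m_k)\,\partial_X^kG+vm_k\,\partial_X^{k+1}G+Dm_k\,\partial_X^{k+2}G,
\end{equation}
where the prime denotes $\partial_T$. The sum of these expressions telescopes if
\begin{equation}\label{E:hier}
m_k'=\Delta m_k-vm_{k-1}-Dm_{k-2},\qquad k\ge0,\qquad m_{-1}=m_{-2}=0.
\end{equation}
This system is linear, autonomous, triangular, and independent of $\nu$. The choice of $D$ in \eqref{E:cell} makes $m_k$ grow no faster than $T^{k/3}$, whereas $k$ derivatives of $G$ gain a factor $T^{-k/2}$. Each further term therefore improves the residual by a factor $T^{-1/6}$, and six further terms make up for the factor $T$ lost in integrating the residual in time. The extra terms are then small enough to be discarded. This is why a crude bound on the semigroup suffices, and why we never need to isolate its leading eigenvalue.

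In \S\ref{S:setup} we state the theorem and define the decomposition. In \S\ref{S:cm} we solve \eqref{E:hier} up to exponentially small errors, which gives the center manifold. In \S\ref{S:rem} we estimate the remainder.

We close with the relation to earlier work. The proof in \cite{BCW} constructs the center manifold of a nonlinear system obtained from similarity variables. It treats the remainder with three ranges of wavenumbers and a splitting of the semigroup into four pieces, one of which requires $N+1$ derivatives of the leading eigenvalue and its spectral projection. We know of no other proof of the full statement. Coti Zelati and Gallay \cite{CZG} obtain the decay rate of each Fourier mode from resolvent estimates or from hypocoercivity; their theorems do not address the asymptotic profile or the center manifold. Ding \cite{Ding} derives long-time expansions in periodic channels from eigenfunction expansions and steepest descent.

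The ingredients we use are classical. System \eqref{E:hier} is a form of Aris's moment equations \cite{Aris}, and expansions in derivatives of a Gaussian were used for this problem by Chatwin \cite{Chatwin}. The recursion in Step 1 of Proposition \ref{P:cm} is that of Mercer and Roberts \cite{MR}, and Roberts \cite{Roberts} studies similar triangular systems by means of generating polynomials. The bound in Lemma \ref{L:decay} is essentially contained in \cite[\S4.1]{BCW} and, for small wavenumbers, in \cite{CZG}. We prove it with a functional of the kind introduced by Dolbeault, Mouhot, and Schmeiser \cite{DMS} and applied mode by mode in \cite{BDMMS}; it is also close to the functional used for intermediate wavenumbers in \cite{BCW}. Building an approximation to a higher order than one finally keeps is a standard device in asymptotic analysis. Our contribution is to show that these tools together give the whole theorem, with a better rate. No result of the cited papers is assumed.

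\section{Set-up and main result}\label{S:setup}

We write $\|\cdot\|_{L^2}$ for the norm of $L^2(\R\times\Omega)$, and $L^2(n)$ for the space with norm $\|(1+X^2)^{n/2}u\|_{L^2}$. The letters $C$ and $c$ denote positive constants that depend only on $\Omega$, $v$, $N$, and any index that is present. In particular they never depend on $\nu$. The decomposition in the theorem is defined in \S\ref{S:def}. It involves a parameter $g$, which is explained in Remark \ref{R:g}.

\begin{Theorem}\label{T:main}
Let $N\ge1$ be an integer, let $u_0\in L^2(N+1)$ and $g\in L_0^2$, and set $K=\|u_0\|_{L^2(N+1)}+\|g\|$. The solution of \eqref{E:scaled} with initial value $u_0$ has the decomposition $u=\uapp+\urem$ given by \eqref{E:uapp}, and the following hold for all $T\ge0$ and $0<\nu\le1$.
\begin{enumerate}
\item[(i)] The coefficients of $\uapp$ solve an infinite-dimensional system of ordinary differential equations. This system has a center manifold of dimension $N+1$, and every solution converges to a solution on that manifold at the rate $e^{-\mu T/2}$. The dynamics on the manifold are, to leading order, diffusion with coefficient $\nutd$, and
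\[
\|\uapp(T)-C_1G(T)\|_{L^2}\le CK(1+T)^{-3/4},\qquad C_1=\int_\R\av{u_0}\rmd X.
\]
\item[(ii)] The remainder obeys
\[
\|\urem(T)\|_{L^2}\le CK(1+T)^{-\frac34-\frac12\lfloor N/3\rfloor}\le CK(1+T)^{-\frac N6-\frac5{12}}.
\]
\end{enumerate}
\end{Theorem}

The exponent in \cite[Theorem 1(ii)]{BCW} is $\frac N6+\frac1{12}$, so that $N\ge4$ is needed there to deduce Gaussian asymptotics for $u$. Here we may take $N=1$ and $g=0$. Undoing the scaling multiplies both sides of the resulting estimate by the same power of $\nu$, and we obtain the following.

\begin{Corollary}
Put $\nu_*=\nu+D/\nu$. The solution of \eqref{E:orig} with initial value $u_0(x,y)$ satisfies
\[
\left\|u(t)-\frac{\int_\R\av{u_0}\rmd x}{\sqrt{4\pi\nu_*(t+1/\nu)}}\,e^{-\frac{x^2}{4\nu_*(t+1/\nu)}}\right\|_{L^2}
\le\frac{C\,\|(1+\nu^2x^2)u_0\|_{L^2}}{(1+\nu t)^{3/4}},
\]
where the norms are taken in the variables $(x,y)$.
\end{Corollary}

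\begin{Remark}\label{R:g}
The parameter $g$ is the initial value of the last coefficient of $\uapp$. In \cite{BCW} this is a specific function $g_*$, computed from the moment of $Qu_0$ of order $N+1$. That moment is not controlled by the norm of $L^2(N+1)$. For example, the data $u_0=v(y)X^{-N-2}\mathbf 1_{\{1<X<R\}}$ are bounded in $L^2(N+1)$ uniformly for $R\le\infty$, but $\|g_*\|$ grows like $\log R$, and hence so does $\|\uapp(0)\|_{L^2}$. The statement in \cite{BCW} thus needs a small adjustment, and Theorem \ref{T:main} covers both natural ones. The choice $g=g_*$, whenever $g_*$ exists, gives exactly the decomposition of \cite{BCW}; see \S\ref{S:compare}. The choice $g=0$ is available for every $u_0\in L^2(N+1)$ and gives constants that depend only on its norm. The two approximate solutions differ by the exponentially small term $(e^{T\Delta}g_*)\partial_X^{N+1}G$.
\end{Remark}

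\subsection{The approximate solution and the remainder}\label{S:def}

Let $\hat u(\kappa)=\int_\R e^{-\rmi\kappa X}u\rmd X$, so that $\hat G=e^{-\nutd\kappa^2(1+T)}$. Since $\nutd\ge D$, Plancherel's theorem gives
\begin{equation}\label{E:G}
\|\partial_X^kG(T)\|_{L^2}\le C(1+T)^{-\frac k2-\frac14}.
\end{equation}
The function $F_0(\kappa)=e^{\nutd\kappa^2}\hat u_0(\kappa)$ has norm at most $CK$ in $H^{N+1}((-1,1);L^2(\Omega))$. We define $m_0(0),\dots,m_N(0)$ to be its Taylor coefficients in powers of $\rmi\kappa$. Sobolev's inequality, and the Cauchy--Schwarz inequality in the integral form of Taylor's remainder, give
\begin{equation}\label{E:taylor}
\|m_k(0)\|\le CK,\qquad
\Big\|F_0(\kappa)-\sum_{k=0}^N(\rmi\kappa)^km_k(0)\Big\|\le CK|\kappa|^{N+\frac12}\quad\text{for }|\kappa|\le1.
\end{equation}
Set $m_{N+1}(0)=g$ and $m_k(0)=0$ for $k\ge N+2$. Let $m_k(T)$ be the solution of \eqref{E:hier} with these data, and define
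\begin{equation}\label{E:uapp}
\uapp=\sum_{k=0}^Nm_k\,\partial_X^kG+(Qm_{N+1})\,\partial_X^{N+1}G,\qquad \urem=u-\uapp.
\end{equation}
The coefficients of $\uapp$ form the vector
\[
\pi(m)=(m_0,\dots,m_N,Qm_{N+1})\in L^2(\Omega)^{N+1}\times L_0^2.
\]
It solves a closed system, namely \eqref{E:hier} for $k\le N+1$ with $Q$ applied to the last equation. This is the system in Theorem \ref{T:main}(i).

Any finite part of \eqref{E:hier} is a bounded perturbation of the Neumann heat equation, and so is the Fourier transform of \eqref{E:scaled} at a fixed $\kappa$. Their solutions are therefore continuous for $T\ge0$ and classical for $T>0$, which justifies the differentiations below.

\subsection{Agreement with the decomposition of Beck, Chaudhary, and Wayne}\label{S:compare}

This subsection identifies \eqref{E:uapp} with the decomposition in \cite{BCW}; the estimates do not depend on it. Put $\sigma=(1+T)^{-1/2}$, $\xi=\sigma X$, and $\varphi_k(\xi)=\partial_\xi^kG(\xi,0)$. The approximate solution of \cite[\S2.3]{BCW} is
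\[
\sigma\sum_{k=0}^N\alpha_k\varphi_k(\xi)+\sigma^2\Big(\gamma\varphi_0(\xi)+\sum_{k=0}^N\beta_k\varphi_{k+1}(\xi)\Big),
\]
where $\alpha_k\in\R$, and where $\gamma,\beta_k\in L_0^2$ are written there as series of Neumann eigenfunctions. Since $\partial_X^kG=\sigma^{k+1}\varphi_k(\xi)$, this has the form \eqref{E:uapp}, with
\begin{equation}\label{E:dict}
\alpha_k=\sigma^k\av{m_k},\qquad \beta_k=\sigma^kQm_{k+1},\qquad \gamma=\sigma^{-1}Qm_0.
\end{equation}

In \cite{BCW} the coefficients are fixed by Hermite projections. These require the $X$-moments of $\av{\urem}$ to vanish up to order $N$, and those of $Q\urem$ up to order $N+1$. Because the Fourier transform of $\partial_X^kG$ is $(\rmi\kappa)^k\hat G$, this says that the $m_k$ in \eqref{E:dict} are the Taylor coefficients of $F=\hat u/\hat G$ in powers of $\rmi\kappa$. Now
\[
F'=\big(\Delta-\rmi\kappa v-D(\rmi\kappa)^2\big)F,\qquad F|_{T=0}=F_0,
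\]
and the solution operator is entire in $\kappa$, since $\kappa$ enters only through bounded terms. Hence $F$ is as smooth in $\kappa$ as $F_0$, and its Taylor coefficients solve \eqref{E:hier}. For $k\le N$ they are therefore our $m_k$. If the moment of order $N+1$ exists, for instance if $u_0\in L^2(N+2)$, let $g_*$ be the image under $Q$ of the next Taylor coefficient of $F_0$. With $g=g_*$ the coefficients $Qm_{N+1}$ agree as well. The substitution \eqref{E:dict}, with $\tau=\log(1+T)$, then turns the system for $\pi(m)$ into the system of ordinary differential equations in \cite[\S\S2.1--2.2]{BCW}.

\section{The approximate solution and its center manifold}\label{S:cm}

\subsection{Long-time behavior of the coefficients}

Collect the coefficients in a formal power series $m=\sum_{k\ge0}m_kz^k$. Then \eqref{E:hier} becomes
\begin{equation}\label{E:series}
m'=Lm,\qquad L=\Delta-zv-Dz^2.
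\end{equation}
Identities between series are meant coefficient by coefficient, so no question of convergence in $z$ arises. We denote the coefficient of $z^k$ in a series $f$ by $f_k$ or $[f]_k$.

\begin{Proposition}\label{P:cm}
There are series
\[
\Psi=1+\sum_{k\ge1}\Psi_kz^k,\quad\Psi_k\in L_0^2,\qquad\qquad \Lambda=\sum_{k\ge3}\Lambda_kz^k,\quad\Lambda_k\in\R,
\]
independent of $\nu$, such that $e^{T\Lambda}a\Psi$ solves \eqref{E:series} for every constant scalar series $a$. For every solution $m$ of \eqref{E:series} there is a scalar series $a^*$, with $a_0^*=\av{m_0(0)}$, such that
\begin{align}
\big\|m_k(T)-[e^{T\Lambda}a^*\Psi]_k\big\|&\le CK_k\,e^{-\mu T/2},\label{E:attract}\\
\|m_k(T)\|&\le CK_k(1+T)^{\lfloor k/3\rfloor}\label{E:growth}
\end{align}
for all $k\ge0$ and $T\ge0$, where $K_k=\max_{j\le k}\|m_j(0)\|$.
\end{Proposition}

\begin{proof}
\textbf{Step 1: Construction of $\Psi$ and $\Lambda$.} We solve $L\Psi=\Lambda\Psi$, starting from $\Psi_0=1$ and $\Lambda_0=0$. At order $k\ge1$, with $\Psi_{-1}=0$, the equation is
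\[
\Delta\Psi_k=v\Psi_{k-1}+D\Psi_{k-2}+\sum_{j=1}^{k-1}\Lambda_j\Psi_{k-j}+\Lambda_k.
\]
Choose the constant $\Lambda_k$ so that the right side has mean zero, and solve for $\Psi_k\in L_0^2$. For $k=1$ this gives $\Lambda_1=0$ and $\Psi_1=-\theta$. For $k=2$ it gives $\Lambda_2=\av{v\theta}-D=0$. Thus $\Lambda$ starts at order $z^3$, and consequently
\begin{equation}\label{E:degree}
[e^{T\Lambda}]_k\ \text{ is a polynomial in $T$ of degree at most }\lfloor k/3\rfloor.
\end{equation}
The identity $L\Psi=\Lambda\Psi$ shows that $e^{T\Lambda}a\Psi$ is a solution.

\textbf{Step 2: Decay of the transverse part.} Given a solution $m$, put $a(T)=\av{m(T)}$ and $r=m-a\Psi$, so that $\av r=0$. Then $m'=\Lambda a\Psi+Lr$ and $\av{Lr}=-z\av{vr}$. Hence
\begin{equation}\label{E:ar}
a'=\Lambda a-z\av{vr},\qquad r'=Lr+z\av{vr}\Psi.
\end{equation}
The second equation does not contain $a$. It says that $r_k'-\Delta r_k$ is a bounded linear function of $r_0,\dots,r_{k-1}$, with values in $L_0^2$. On that space $\|e^{T\Delta}\|\le e^{-\mu T}$, so Duhamel's formula and induction on $k$ give
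\begin{equation}\label{E:r}
\|r_k(T)\|\le CK_k(1+T)^ke^{-\mu T}.
\end{equation}

\textbf{Step 3: The mean.} The solution of the first equation in \eqref{E:ar} is
\[
a(T)=e^{T\Lambda}a^*+\int_T^\infty e^{(T-s)\Lambda}z\av{vr(s)}\rmd s,\qquad
a^*=a(0)-\int_0^\infty e^{-s\Lambda}z\av{vr(s)}\rmd s.
\]
By \eqref{E:degree} and \eqref{E:r} the integrals converge, $|a_k^*|\le CK_k$, and the $k$th coefficient of the first integral is at most $CK_ke^{-\mu T/2}$. Since $m=a\Psi+r$, this proves \eqref{E:attract}. The bound \eqref{E:growth} follows from \eqref{E:attract} and \eqref{E:degree}.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}(i)}

Define
\[
\mathcal M_N=\{\pi(a\Psi):a\text{ a real scalar series}\}.
\]
The vector $\pi(a\Psi)$ depends only on $a_0,\dots,a_N$, because $a_{N+1}$ merely adds a constant to $[a\Psi]_{N+1}$. These $N+1$ numbers are the means of its first $N+1$ entries. Thus $\mathcal M_N$ is a linear space of dimension $N+1$. By Proposition \ref{P:cm} it is invariant, and the flow on it is the nilpotent system
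\begin{equation}\label{E:reduced}
a'=\Lambda a\pmod{z^{N+1}}.
\end{equation}
Every solution of the system for $\pi(m)$ extends to a solution of \eqref{E:series}. By \eqref{E:attract} it converges at the rate $e^{-\mu T/2}$ to the solution $\pi(e^{T\Lambda}a^*\Psi)$, which lies in $\mathcal M_N$. Hence $\mathcal M_N$ is the center manifold, and it is globally attracting at a rate independent of $\nu$. On it, \eqref{E:reduced} says that $\bar u=\av{\uapp}=\sum_{k\le N}a_k\partial_X^kG$ obeys
\[
\bar u_T=\nutd\,\bar u_{XX}+\sum_{j\ge3}\Lambda_j\partial_X^j\bar u,
\]
where the terms containing $\partial_X^kG$ with $k>N$ are omitted from the last sum.

It remains to compare $\uapp$ with $C_1G$. If $k=3j+n$ with $n\in\{0,1,2\}$, then $\frac k2-\lfloor k/3\rfloor=\frac{j+n}2\ge\frac12\lceil k/3\rceil$. Therefore \eqref{E:G}, \eqref{E:taylor}, and \eqref{E:growth} give
\begin{equation}\label{E:term}
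\|m_k\,\partial_X^kG\|_{L^2}\le CK(1+T)^{-\frac14-\frac12\lceil k/3\rceil}.
\end{equation}
The same bound holds with $Qm_k$ or $\av{m_k}$ in place of $m_k$. Every term of \eqref{E:uapp} with $k\ge1$ is thus at most $CK(1+T)^{-3/4}$. Finally, $m_0(T)=e^{T\Delta}m_0(0)$ and $\av{m_0(0)}=C_1$, so $\|m_0(T)-C_1\|\le CKe^{-\mu T}$. This proves (i). \qed

\begin{Remark}
In the variables \eqref{E:dict}, with $\sigma$ adjoined as a further coordinate, $\mathcal M_N$ is the graph
\[
\gamma=0,\qquad \beta_k+\theta\alpha_k=\sum_{\ell=1}^k\Psi_{\ell+1}\,\alpha_{k-\ell}\,\sigma^\ell,\qquad 0\le k\le N.
\]
This is the manifold of dimension $N+2$ in \cite[\S3.1]{BCW}. The attraction rate is the same in these variables, since $\sigma\le1$ and $\|\gamma\|\le CK(1+T)^{1/2}e^{-\mu T}$.
\end{Remark}

\section{Decay of the remainder via hypocoercivity and Duhamel's formula}\label{S:rem}

\subsection{One estimate for all wavenumbers}

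The Fourier transform of \eqref{E:scaled} has the solution operator $S(\kappa,T)=e^{-\nu^2\kappa^2T}e^{T(\Delta-\rmi\kappa v)}$ on $L^2(\Omega)$. Put $\rho=\kappa^2/(1+\kappa^2)$.

\begin{Lemma}\label{L:decay}
There is $c\in(0,D]$ such that $\|S(\kappa,T)\|\le Ce^{-c\rho T}$ for all $\kappa\in\R$ and $T\ge0$.
\end{Lemma}

\begin{proof}
We may drop the factor $e^{-\nu^2\kappa^2T}$. Let $f'=(\Delta-\rmi\kappa v)f$, and put $a=\av f$, $b=Qf$, and $q=\av{\theta f}=\av{\theta b}$. Poincar\'e's inequality and \eqref{E:cell} give
\[
(\|f\|^2)'\le-2\mu\|b\|^2,\qquad a'=-\rmi\kappa\av{vb},\qquad q'=-\rmi\kappa Da-\av{vb}-\rmi\kappa\av{v\theta b}.
\]
For a small $\varepsilon>0$ let
\[
E=\|f\|^2+\frac{\varepsilon\kappa}{1+\kappa^2}\operatorname{Im}(\bar aq).
\]
Using $|q|\le C\|b\|$, $\rho\le1$, and $|\kappa|(1+|\kappa|)/(1+\kappa^2)\le\sqrt{2\rho}$, and then Young's inequality, we find
\begin{align*}
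E'&\le-2\mu\|b\|^2-\varepsilon D\rho|a|^2+C\varepsilon\big(\sqrt\rho\,|a|\,\|b\|+\|b\|^2\big)\\
&\le-(2\mu-C\varepsilon)\|b\|^2-\tfrac12\varepsilon D\rho|a|^2.
\end{align*}
Fix $\varepsilon$, independently of $\kappa$, so small that $C\varepsilon\le\mu$ and $\frac12\|f\|^2\le E\le2\|f\|^2$. Since $\|f\|^2=|a|^2+\|b\|^2$, we obtain $E'\le-2c\rho E$ for some $c\in(0,D]$. The lemma follows.
\end{proof}

We will combine the lemma with an elementary bound. Suppose that a scalar function $h$ satisfies $\|h\|_{L^2(\R)}\le B$, and that $|h(\kappa)|\le B|\kappa|^p$ for $|\kappa|\le1$, where $p\ge0$. Then
\begin{equation}\label{E:heat}
\|e^{-c\rho T}h\|_{L^2(\R)}\le CB(1+T)^{-\frac p2-\frac14},
\end{equation}
because $\rho\ge\kappa^2/2$ for $|\kappa|\le1$ and $\rho\ge1/2$ for $|\kappa|\ge1$.

\subsection{Proof of Theorem \ref{T:main}(ii)}

Let $M=N+6$ and consider the longer sum
\[
U=\sum_{k=0}^Mm_k\,\partial_X^kG.
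\]
By \eqref{E:oneterm} and \eqref{E:hier}, its residual is
\[
R:=\mathcal PU=(vm_M+Dm_{M-1})\,\partial_X^{M+1}G+Dm_M\,\partial_X^{M+2}G.
\]
The difference $w=u-U$ therefore satisfies
\begin{equation}\label{E:duhamel}
\hat w(\kappa,T)=S(\kappa,T)\hat w(\kappa,0)-\int_0^TS(\kappa,T-s)\hat R(\kappa,s)\rmd s.
\end{equation}

Consider the first term. We have $\|w(0)\|_{L^2}\le CK$ and
\[
\hat w(\kappa,0)=e^{-\nutd\kappa^2}\Big(F_0(\kappa)-\sum_{k=0}^N(\rmi\kappa)^km_k(0)-(\rmi\kappa)^{N+1}g\Big).
\]
By \eqref{E:taylor}, $\|\hat w(\kappa,0)\|\le CK|\kappa|^{N+1/2}$ for $|\kappa|\le1$. Lemma \ref{L:decay} and \eqref{E:heat} bound the $L^2$ norm of the first term by $CK(1+T)^{-(N+1)/2}$.

For the second term, put $h(\kappa)=|\kappa|^{M+1}(1+|\kappa|)e^{-D\kappa^2}$. By \eqref{E:growth} and the inequalities $\nutd\kappa^2\ge D\kappa^2\ge c\rho$,
\[
\|\hat R(\kappa,s)\|\le CK(1+s)^{M/3}e^{-c\rho s}h(\kappa).
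\]
By Lemma \ref{L:decay}, the integral in \eqref{E:duhamel} has norm at most $CK(1+T)^{1+M/3}e^{-c\rho T}h(\kappa)$ in $L^2(\Omega)$. By \eqref{E:heat} with $p=M+1$, its $L^2$ norm is at most
\[
CK(1+T)^{1+\frac M3-\frac{M+1}2-\frac14}=CK(1+T)^{-\frac34-\frac N6}.
\]
Since $\frac{N+1}2\ge\frac34+\frac N6$ for $N\ge1$, Plancherel's theorem yields
\begin{equation}\label{E:w}
\|w(T)\|_{L^2}\le CK(1+T)^{-\frac34-\frac N6}.
\end{equation}

Finally,
\[
\urem=w+\av{m_{N+1}}\,\partial_X^{N+1}G+\sum_{k=N+2}^Mm_k\,\partial_X^kG.
\]
For $k\ge N+1$ we have $\lceil k/3\rceil\ge\lfloor N/3\rfloor+1$. Hence \eqref{E:term} and \eqref{E:w} bound every term on the right by $CK(1+T)^{-\frac34-\frac12\lfloor N/3\rfloor}$. The second inequality in (ii) holds because $\lfloor N/3\rfloor\ge(N-2)/3$. This completes the proof of Theorem \ref{T:main}. \qed

\begin{Remark}
The first exponent in (ii) is attained whenever $u_0\in L^2(N+4)$, $C_1\ne0$, and $\Lambda_3\ne0$. (Step 1 of Proposition \ref{P:cm} gives $\Lambda_3=-\av{v\theta^2}$.) Indeed, let $j=\lfloor N/3\rfloor+1$ and apply the theorem with $3j$ in place of $N$. In terms of the coefficients $m_k$ of that longer expansion, the remainder of order $N$ satisfies
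\[
\av{\urem}=\sum_{k=N+1}^{3j}\av{m_k}\,\partial_X^kG+O(T^{-\frac34-\frac j2})\quad\text{in }L^2(\R).
\]
By \eqref{E:attract}, $\av{m_{3j}}\sim C_1(\Lambda_3T)^j/j!$ as $T\to\infty$. Since the functions $\varphi_k$ are linearly independent, the norm of the sum is at least a positive multiple of $T^{j-\frac{3j}2-\frac14}=T^{-\frac34-\frac12\lfloor N/3\rfloor}$ for large $T$.
\end{Remark}

\end{document}
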